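# Nucleation bursts and attracting limit cycles in Becker–Döring equations with injection and depletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Becker–Döring equations with a constant source of monomers and a size-dependent removal of clusters are a model for gas evolution oscillators. Formal asymptotics and simulations by Niethammer, Pego, Schlichting and Velázquez indicate that this system has time-periodic solutions. We prove that it does, for power-law coefficients and an open set of small injection and removal rates. The periodic solution attracts all initially undersaturated states at an exponential rate, and we determine its period to leading order. The proof starts from a mass-dissipation estimate for the small clusters and a Kramers formula for the flux over a moving nucleation barrier. These yield a limit model and a return map, whose iterates we show to contract.

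*Keywords:* Becker–Döring equations, relaxation oscillations, mass-dissipation estimates, Kramers' formula, nucleation

*MSC:* 34C25, 34C26, 34E13, 82C26

**Contents.** 1 Introduction · 2 Preliminaries · 3 Auxiliary results · 4 Justification of the limit dynamics · 5 Stability of the cycle · A Solutions to the cluster equations · B Solutions to the limit model

## 1 Introduction

A closed reaction system with detailed balance dissipates free energy and therefore has no periodic orbits. This obstruction disappears once matter is supplied and withdrawn, and one may ask whether constant rates can sustain an oscillation. We answer this question for the system

$$\dot n_1=S-J_1-\sum_{k\ge1}J_k,\tag{BD$_1$}$$

$$\dot n_k=J_{k-1}-J_k-Rk^rn_k\quad(k\ge2),\qquad J_k=a_kn_1n_k-b_{k+1}n_{k+1},\tag{BD$_2$}$$

with $a_k=k^\alpha$ and $b_k=k^\alpha(1+qk^{-\gamma})$. Here $n_k$ is the density of clusters of $k$ monomers, $S>0$ is the injection rate, and $R>0$ measures the removal.

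**Physical interpretation.** The clusters are bubbles in a liquid in which a reaction produces dissolved gas, and large bubbles escape. Such liquids can release the gas in regular bursts [Mor16, BN92]. For $S=R=0$ the equilibria are $n_k=Q_kz^k$ with $0\le z\le1$, where $Q_1=1$ and $Q_{k+1}=Q_ka_k/b_{k+1}$. If $n_1$ slightly exceeds the saturation value $1$, clusters must cross a high energy barrier before they can grow. The crossing rate is exponentially small and very sensitive to $n_1$.

**Earlier work.** The closed system goes back mathematically to [BCP86], and [HY16] is a survey. Penrose [Pen89] constructed its metastable states, and Farjoun and Neu [FN08] described formally how nucleation exhausts the supersaturation. Pego and Velázquez [PV20] obtained Hopf bifurcations in a finite Becker–Döring system with an atomization reaction, which is a different mechanism.

The closest work is [NPSV22], which studies (BD$_1$)+(BD$_2$). Its authors derive a limit model by formal asymptotics, argue that periodic solutions arise by Hopf bifurcation, and observe oscillations numerically. To our knowledge, neither that limit nor the existence of a periodic solution to the cluster equations has been proved.

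**Method.** We use the strategy that Herrmann, Niethammer and Velázquez [HNV14] developed for hysteresis in a nonlocal Fokker–Planck equation. There, a scalar multiplier moves an energy barrier and is itself fixed by a constraint. Three tools control the solution without any a priori bound on the derivative of the multiplier:

- Hardy–Muckenhoupt inequalities turn small dissipation into local equilibrium.
- Frozen equilibria give supersolutions for a whole range of multipliers.
- The primitive of the inverse equilibrium is a moment weight that measures the flux over the barrier.

In our problem the multiplier is $n_1$. The hysteresis limit of [HNV14] needs only the exponential order of the flux. We need its precise value, and also its variation with respect to the initial data.

**Limit dynamics.** Let $\lambda:=1-\alpha+r$ and
$$R_0(S):=S^{\frac{\lambda}{1-\alpha}}\,|\ln S|^{\frac{\lambda+\gamma r}{(1-\alpha)(1-\gamma)}}.$$

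**Main result.** *Let $\alpha,\gamma\in(0,1)$ and $q,r>0$. There is $c_0>0$ such that the following holds for each $c_1\in(0,c_0)$ and all sufficiently small $S$. If $c_1\le R/R_0(S)\le c_0$, then (BD$_1$)+(BD$_2$) has a non-constant periodic solution. Every solution with $0\le n_k(0)\le Q_k$, in particular the one starting from $n=0$, converges exponentially to a time shift of it.*

Theorem 18 also gives the period and the shape of the bursts. The orbits have large amplitude on the scale of the limit model. We do not locate the Hopf threshold, and we do not treat $\alpha=0$, $r=0$, or arbitrary initial data.

Section 2 introduces the scaling and the limit model, and §3 contains the basic estimates. We pass to the limit in §4 and prove the main result in §5.

## 2 Preliminaries

### 2.1 Assumptions on the coefficients and the parameters

**Assumption 1** (coefficients). *We have $a_k=k^\alpha$ and $b_k=a_k\beta_k$ with $\beta_k=1+qk^{-\gamma}$, where $\alpha,\gamma\in(0,1)$ and $q,r>0$.*

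We write $z:=n_1$ and $p_k:=a_kn_k$. Then $J_k=zp_k-\beta_{k+1}p_{k+1}$, and for $k\ge2$
$$\dot n_k=(\mathcal L_zp)_k-Rk^rn_k,\qquad(\mathcal L_zp)_k:=zp_{k-1}-(z+\beta_k)p_k+\beta_{k+1}p_{k+1}.$$
Let $\pi_k(z):=a_kQ_kz^k=z^k/(\beta_2\cdots\beta_k)$. For $z>1$ define
$$I(z):=\Big(\sum_{k\ge1}\frac1{z\pi_k}\Big)^{-1},\qquad\Delta_k:=\frac I{z\pi_k},\qquad\psi_k:=\sum_{j<k}\Delta_j,\qquad P_k:=\pi_k(1-\psi_k).$$
The number $I$ is the classical nucleation rate, $P$ is the state with constant flux, and $\psi$ is the discrete version of the moment weight of [HNV14]. Directly from the definitions,
$$P_1=z,\qquad zP_k-\beta_{k+1}P_{k+1}=I,\qquad z\Delta_k=\beta_k\Delta_{k-1}.\tag1$$

For a supersaturation $\varepsilon>0$ we set
$$k_*:=(q/\varepsilon)^{1/\gamma},\quad\delta:=1/k_*,\quad z[v]:=(1+\varepsilon)e^{\delta v},\quad I_0:=I(1+\varepsilon),\quad\chi:=\sum_kk^2Q_k.$$
Thus $k_*$ is the critical cluster size, and $\delta=o(\varepsilon)$.

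**Assumption 2** (coupling between $S$ and $R$). *For some $\varepsilon,\eta\in(0,1)$ we have*
$$S=I_0X=\frac{\chi\delta}\tau,\qquad R=\frac\eta{\tau X^r},\qquad\text{where}\quad X:=\Big(\frac{\chi\delta\varepsilon}{I_0}\Big)^{\frac1{2-\alpha}},\quad\tau:=\frac{X^{1-\alpha}}\varepsilon.$$

The following quantities are fixed throughout:
$$\nu:=\frac{1+r}{1-\alpha},\quad\varkappa:=\min\{\alpha,r\},\quad m:=3\nu+7+\frac5\alpha,\quad\ell:=\eta^{-1/\lambda},\quad L:=m\ln\ell,$$
$$M:=\lfloor k_*/2\rfloor,\qquad K:=\lceil k_*^3\rceil,\qquad\omega:=e^{-(\ln\varepsilon)^2}.$$

We first choose $\eta$ small and then let $\varepsilon\to0$. Constants $c,C$ are independent of both parameters, while $C_\eta$ may depend on $\eta$. We write $\mathrm{pol}$ for a quantity that is $O(\varepsilon^{-j})$ for some $j$, and $\mathrm{neg}$ for one that is $O(\varepsilon^j)$ for every $j$. These symbols and $o(1)$ refer to $\varepsilon\to0$ and are uniform for $\eta$ in compact sets. *Exponentially small* means $O(\exp(-\varepsilon^{-c}))$, which is smaller than any power of $\omega$.

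### 2.2 Existence and properties of solutions

**Lemma 3** (well-posedness and comparison). *Let $n(0)\ge0$ with $\sup_kk^mn_k(0)<\infty$.*

1. *There is a unique global solution with locally bounded moment of order $m-2$. It is positive for $t>0$.*
2. *It is locally Lipschitz in the data for the norm $\sum k|n_k|$. Along segments of such data it is continuously differentiable for the norm $\sum k^{2r+2}|n_k|$.*
3. *Let $\bar p$ be positive and nonincreasing with $(\mathcal L_{\bar p_1}\bar p)_k\le Rk^{r-\alpha}\bar p_k$ for $k\ge2$. If $p(t_0)\le\bar p$ and $z\le\bar p_1$ on $[t_0,t_1]$, then $p\le\bar p$ on $[t_0,t_1]$.*

The proof is in Appendix A.

### 2.3 Heuristic description and limit model

Suppose that $z=z[u]$, where $u$ varies on the time scale $s=t/\tau$. Small clusters should be in equilibrium with the monomers, so their mass changes by $\chi\delta$ per unit of $u$. Large clusters are born at the rate $I(z)\approx I_0e^u$ and grow according to $\dot k\approx\varepsilon k^\alpha$.

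We describe large clusters by their rescaled size and age,
$$y_k:=\frac kX,\qquad\theta_k:=\frac1{\varepsilon\tau}\sum_{j<k}\frac1{a_j}.$$
Their rescaled density is $\varphi_\varepsilon(s,\theta):=\varepsilon p_k(\tau s)/I_0$ for $\theta\in[\theta_k,\theta_{k+1})$ and $k\ge K$, and $\varphi_\varepsilon:=0$ for $\theta<\theta_K$. Set
$$y(\theta):=((1-\alpha)\theta)^{1/(1-\alpha)},\qquad G(\theta):=\exp\big(-(y(\theta)/\ell)^\lambda/\lambda\big).$$

**Definition 4** (limit model). *The limit model for $u(s)$ and $\varphi(s,\theta)$, $\theta>0$, is*
$$\partial_s\varphi+\partial_\theta\varphi=-\eta y(\theta)^r\varphi,\qquad\varphi(s,0)=e^{u(s)},\qquad u'=1-\int_0^\infty y(\theta)^\alpha\varphi\,d\theta.$$

Up to normalization, this is the model of [NPSV22] in the age variable. For small $\eta$, a burst of nucleation occurs when $u$ approaches $0$. The new clusters live for a time of order $\ell^{1-\alpha}$ and lower $u$ by an amount of order $\ell$. Recovery takes a time of order $\ell$, so almost all of them are gone before the next burst.

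An isolated burst is described by the solution $w_*$ of
$$w_*(\sigma)=\sigma-\int_{-\infty}^\sigma y(\sigma-\sigma')e^{w_*(\sigma')}d\sigma',$$
an equation of the type found in [FN08]. We put $T_*:=\lambda^{1/\lambda}\,\Gamma(1+1/\lambda)\int_{\mathbb R}e^{w_*}d\sigma$.

**Lemma 5** (one cycle of the limit model). *There is $V\ge1$, depending only on $\alpha$ and $r$, such that the following holds for small $\eta$. Let $u(0)=-L$, and let $\varphi(0,\cdot)\ge0$ be bounded with $\int(1+y)\varphi(0,\theta)\,d\theta\le\ell^{-2}$. Then the limit model has a unique global solution, and $u(s_0)\le-L-1$ at $s_0:=2L+V$. The first time $T>s_0$ with $u(T)=-L$ satisfies $c\ell\le T\le C\ell$, and*
$$u(L)\ge-C,\qquad u(s)\le\max\{V-1-|s-L|,\,-L\}\quad\text{on }[0,T],$$
$$\varphi(T,\theta)\le e^{-L}G(\theta)\quad\text{for }\theta\le T-s_0.$$
*As $\eta\to0$ we have $T/\ell\to T_*$ and, locally uniformly, $u(L+\cdot)\to w_*$. Both limits are uniform in $\varphi(0,\cdot)$.*

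The proof is in Appendix B.

### 2.4 Overview of the proof strategy

**Reduction.** In §3 we show that all clusters up to size $K$ follow a single slow variable $u$. This is an estimate, pointwise in time, over the exponentially long time scale $\tau$.

**Return map.** In §4 we define a compact convex set $\Sigma$ of states that precede a burst. Every solution starting in $\Sigma$ returns to it, and every undersaturated solution reaches it.

**Contraction.** In §5 we repeat the reduction for the linearized equations. A perturbation grows by at most a fixed power of $\ell$ during a burst, and is then almost entirely removed with the large clusters. Loss of memory between bursts is also a classical source of stability in delay equations with a large parameter, compare [Xie93].

## 3 Auxiliary results

### 3.1 Frozen steady states and supersolutions

**Lemma 6** (properties of $I$, $\psi$ and $P$). *Statement 1 holds for all $z>1$. Statements 2–4 hold uniformly for $z=z[v]$ with $v$ bounded and $\varepsilon$ small.*

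1. *$P_k$ decreases in $k$, and $\max\{a_kQ_k,\,I/(z-1)\}\le P_k\le\pi_k$. If $\beta_{k+1}<z$, then $P_k\le I/(z-\beta_{k+1})$.*
2. *$I(z)/I_0\to e^v$, $\ \delta zI'(z)/I(z)\to1$, and $\ln(1/I_0)\asymp k_*^{1-\gamma}$.*
3. *For $2\le k\le M$ we have $z/\beta_k\le1-ck^{-\gamma}$ and $\pi_k\le C\exp(-ck^{1-\gamma})$.*
4. *For $k\ge2$ we have $cI\le\psi_kP_k\le Ck_*I$ and $|\partial_z\psi_k|\le Ck_*\psi_k$. Moreover $|\partial_z^jP_k|\le Ck_*^jP_k$ for $j=1,2$.*

*Proof.* The definitions give
$$P_k=\frac Iz\sum_{i\ge0}\beta_{k+1}\cdots\beta_{k+i}\,z^{-i}.\tag2$$
Since $\beta_k$ decreases to $1$, this implies 1. For the bound $P_k\ge a_kQ_k$, compare $\beta_2\cdots\beta_kP_k$ with $P_1=z$ term by term. Statement 3 follows from $z-1\le(2^{-\gamma}+o(1))qk^{-\gamma}$ for $k\le M$.

Fix $\vartheta\in(0,1)$. The ratio $\Delta_k/\Delta_{k-1}=\beta_k/z$ is at least $1+c_\vartheta\varepsilon$ for $k\le(1-\vartheta)k_*$, and at most $1-c_\vartheta\varepsilon$ for $k\ge(1+\vartheta)k_*$. As $\varepsilon k_*=qk_*^{1-\gamma}$, the probability weights $\Delta_k$ concentrate near $k_*$. Hence
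$$\sum_k(k/k_*)^j\Delta_k\to1\quad\text{for each }j,\qquad\max_k\Delta_k\ge c/k_*.$$
Statement 2 follows from $zI'/I=\sum(k+1)\Delta_k$ and $\sum_{k\le k_*}\ln(\beta_k/z)\asymp k_*^{1-\gamma}$.

For 4, note that $\psi_kP_k\ge\Delta_{k-1}P_k=I(1-\psi_k)/\beta_k$ and $\psi_kP_k\ge\psi_kI$. Let $\Delta_k$ be maximal at $k_c$. For $k\le k_c$ we have $\psi_k\le k\Delta_k$, so $\psi_kP_k\le kI$. For $k>k_c$ we have $P_k\le\pi_{k_c}\le Ck_*I$.

The derivatives are controlled by the first two moments of $\Delta$. Indeed, conditioning $\Delta$ on $j<k$ lowers these moments. Likewise, the normalized weights in (2) decrease stochastically with $k$, and for $k=1$ they equal $\Delta_{i+1}$. ∎

In particular $I_0$, $S$, $R$, $1/X$, $1/\tau$ and $\pi_M(z[v])$ are exponentially small. For $k\ge K$ we have
$$y_k=(1+o(1))\,y(\theta_k),\qquad\theta_{k+1}-\theta_k=\frac1{\varepsilon\tau a_k}=\frac{y_k^{-\alpha}}X\asymp\frac{\theta_k}k,\qquad\beta_k-1=o(\varepsilon).$$
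For $z=1+\varepsilon+o(\varepsilon)$, $k\ge K$ and $W_k=W(\theta_k)$, Taylor's formula therefore gives
$$\tau\big[za_k(W_{k+1}-W_k)-b_k(W_k-W_{k-1})\big]=(1+o(1))W'(\theta_k)+o(1)\min\{\theta_k,1\}\sup_{[\theta_{k-1},\theta_{k+1}]}|W''|.\tag3$$
The same holds with $b_ka_k/a_{k-1}$ in place of $b_k$.

The use of $P$ as a supersolution is due to Penrose [Pen89]. We add a tail that accounts for the removal.

**Lemma 7** (supersolutions). *Let $v$ be bounded and $K_1:=\lceil(5m)^{1/\lambda}\ell X\rceil$. The sequence*
$$\bar p_k[v]:=P_k(z[v])\min\{1,(K_1/k)^m\}$$
*satisfies the hypothesis of Lemma 3(3) and dominates $a_kQ_k$. The sum $\sum_{k\ge M}\bar p_k[v]$ is exponentially small, and*
$$\varepsilon\bar p_k[v]/I_0\le Ce^v\min\{1,(\ell/y_k)^m\}\qquad\text{for }k\ge K.\tag4$$

*Proof.* Write $z=z[v]$. For $k\le K_1$ we have $(\mathcal L_z\bar p)_k\le(\mathcal L_zP)_k=0$. For $k>K_1$, (1) gives
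$$zP_{k-1}-\beta_{k+1}P_{k+1}=2I+(\beta_k-z)P_k\le4\varepsilon P_k.$$
Expanding $(K_1/k)^m$ to first order, we obtain
$$(\mathcal L_z\bar p)_k\le\Big(\frac{4\varepsilon m}k+\frac C{k^2}\Big)\bar p_k\le\frac\varepsilon k\Big(\frac k{\ell X}\Big)^\lambda\bar p_k=Rk^{r-\alpha}\bar p_k.$$
For $k>K_1$ we also have $\bar p_k\ge k^{-m-3}\ge a_kQ_k$. The remaining claims follow from Lemma 6. ∎

### 3.2 Mass-dissipation estimates

We define the slow variables $\zeta$ and $u$ through a truncated mass:
$$\mu(n):=\sum_k\min\{k,K\}n_k,\qquad\rho(\zeta):=\sum_{k\le M}kQ_k\zeta^k,\qquad\rho(\zeta)=\mu(n),\qquad\zeta=z[u].$$
The relative entropy and the dissipation of the small clusters are
$$\mathcal H(z'):=\sum_{k\le M}\Big(n_k\ln\frac{n_k}{Q_kz'^k}-n_k+Q_kz'^k\Big),\qquad E:=\mathcal H(\zeta),\qquad D:=\sum_{k<M}J_k\ln\frac{zp_k}{\beta_{k+1}p_{k+1}}.$$

Assume for the rest of this subsection that $p\le\bar p[V]$, and write $\bar z:=z[V]$. Then $n_k\le Q_k\bar z^k$, and $\mu_>:=\mu-\sum_{k\le M}kn_k$ is nonnegative and exponentially small. Hence $\zeta\le z[V+1]$ and $\mu\le C\zeta$. Moreover,
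$$\dot\mu=S-\sum_{k\ge K}J_k-R\sum_{k\ge2}k^r\min\{k,K\}n_k=S-\sum_{k>K}(z-\beta_k)p_k+\mathrm{neg}\cdot S.\tag5$$
Here we used (4), $I_0/S=1/X$ and $R/S=\eta/(\chi\delta X^r)$. In particular $|\dot\zeta|\le|\dot\mu|\le\mathrm{pol}\cdot S$.

The next proof rests on an elementary discrete Hardy inequality. If $f_1=0$ and $f_{k+1}=c_kf_k+g_k$ with $|c_k|\le1-c\varepsilon$ for $k<M$, then the triangle inequality in $\ell^2$ gives
$$\sum_{k\le M}f_k^2\le C\varepsilon^{-2}\sum_{k<M}g_k^2.\tag6$$
Related inequalities are used for the closed system in [JN03, CL13, CEL17].

**Lemma 8** (dissipation bounds $E$). *For positive states we have $E\le C\varepsilon^{-3}MD+\omega^9$.*

*Proof.* Apply (6) to $f_k=\sqrt{p_k}-\sqrt{\pi_k(z)}$ with $c_k=\sqrt{z/\beta_{k+1}}$. We have $|g_k|\le|\sqrt{zp_k}-\sqrt{\beta_{k+1}p_{k+1}}|$, so $\sum g_k^2\le D/4$. Therefore
$$\sum_{k\le M}\big(\sqrt{n_k}-\sqrt{Q_kz^k}\big)^2\le C\varepsilon^{-2}D.$$
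Put $z':=\max\{z,e^{-1/\varepsilon}\}$, so that $\ln(n_k/(Q_kz'^k))\le CM/\varepsilon$. The inequality $x\ln x-x+1\le C(1+\ln_+x)(\sqrt x-1)^2$ yields
$$\mathcal H(z')\le CM\varepsilon^{-1}\big(\varepsilon^{-2}D+e^{-1/\varepsilon}\big).$$
Finally, $\sum Q_k\zeta^k$ is convex in $\ln\zeta$ with derivative $\mu$. Hence $E\le\mathcal H(z')+\mu_>\ln_+(\zeta/z')$. ∎

**Lemma 9** (dynamical stability of local equilibrium). *As long as $p\le\bar p[V]$, we have $E\le C$, $|z-\zeta|\le C\sqrt E$, and*
$$E(t)\le E(t_0)e^{-\delta^6(t-t_0)}+\omega^7.$$

*Proof.* We have $E\le\mu\ln_+(\bar z/\zeta)+C\le C$. The term $k=1$ in $E$ is at least $(\sqrt z-\sqrt\zeta)^2$.

With $l_k:=\ln(n_k/(Q_k\zeta^k))$ we compute
$$\dot E=-D+\Big(S-\sum_{k\ge M}J_k\Big)l_1-J_Ml_M-R\sum_{k=2}^Mk^rn_kl_k+\mu_>\frac{\dot\zeta}\zeta.$$
We use $-n_kl_k\le Q_k\zeta^k$, $\ l_1\le C$ and $l_M\le M\ln_+(\bar z/\zeta)$.

- The second term is at most $C(S+\sum_{k\ge M}p_k)$.
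- The third is at most $C\pi_M(\zeta)+\mathrm{pol}\cdot\pi_M(\bar z)^{1/2}$, because $n_{M+1}\le\min\{\pi_M(\bar z),C\zeta\}$.
- The fourth is at most $CR$.
- The last is at most $|\dot\mu|$, because $\zeta\rho'(\zeta)\ge\mu\ge\mu_>$.

All these bounds are exponentially small. Lemma 8 now gives $\dot E\le-\delta^6E+\omega^8$. ∎

We call a solution *controlled* on a time interval if $p\le\bar p[V]$, $E\le2\omega$ and $|u|\le C_\eta$ there. Then $z-\zeta=\mathrm{neg}$, and $\zeta\rho'(\zeta)\to\chi$ by Lemma 6(3). Since $S\tau=\chi\delta$, equation (5) becomes
$$\frac{du}{ds}=1-\int y^\alpha\varphi_\varepsilon\,d\theta+o(1).\tag7$$

### 3.3 The flux over the barrier

For sequences $(x_k)_{k\ge2}$ define
$$\|x\|_b:=\frac1{I_0}\sum_{k\ge2}\varpi_k|x_k|,\qquad\varpi_k:=\psi_k(\zeta)e^{-k/K},$$
and set $Z_0:=\|(n_k-P_k(\zeta)/a_k)_k\|_b$. By Lemma 6(4), for bounded $u$ and $2\le k\le K+1$,
$$|x_k|\le C_\eta P_k(\zeta)\|x\|_b,\qquad\big\|(j^iP_j(\zeta))_j\big\|_b\le\mathrm{pol}\quad\text{for each fixed }i.\tag8$$
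Also $P_k(\bar z)\le C_\eta P_k(\zeta)$ and $P_{k-1}\le CP_k$.

**Lemma 10** (Kramers formula). *Consider a controlled solution.*

1. *If $x$ is bounded, $x_1=0$, and $\dot x_k=(\mathcal L_z(ax))_k-Rk^rx_k+f_k$ for $k\ge2$, then*
$$\tfrac d{dt}\|x\|_b\le-\delta^6\|x\|_b+\|f\|_b.$$
2. *We have $Z_0\le\mathrm{pol}$, $\ \dot Z_0\le-\delta^6Z_0+\mathrm{pol}\cdot(\sqrt E+\omega^8)$, and*
$$|J_{K-1}-I(\zeta)|\le\mathrm{pol}\cdot I_0\,(Z_0+\sqrt E).$$

*Proof.* *Drift of the weight.* By (1), $\zeta\psi_{k+1}=\zeta\Delta_1+\sum_{j=2}^k\beta_j\Delta_{j-1}$. Hence
$$\zeta\psi_{k+1}-\beta_k\psi_{k-1}\ge\sum_{j=2}^{k-1}(\beta_j-\beta_k)\Delta_{j-1}+\beta_k\Delta_{k-1}\ge ck^{-2}\psi_k.$$
For $k\ge2k_*$ the left side is also at least $(\zeta-\beta_k)\psi_k\ge c\varepsilon\psi_k$. It is thus at least $c\delta^2\psi_k$ for all $k\ge2$. Using $\zeta\psi_{k+1}+\beta_k\psi_{k-1}=(\zeta+\beta_k)\psi_k$, we find
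$$\zeta(\varpi_{k+1}-\varpi_k)-\beta_k(\varpi_k-\varpi_{k-1})=e^{-k/K}\Big[-\frac{\zeta\psi_{k+1}-\beta_k\psi_{k-1}}K+O\Big(\frac{\psi_k}{K^2}\Big)\Big]\le-c\delta^5\varpi_k.$$
Replacing the factor $\zeta$ by $z$ costs $\mathrm{neg}\cdot\varpi_k$, and $|\dot\varpi_k|\le\mathrm{neg}\cdot\varpi_k$. Multiply the equation by $\varpi_k\operatorname{sgn}x_k$, sum by parts, and use $a_k\ge1$. This proves 1.

*Application.* The sequence $x_k=n_k-P_k(\zeta)/a_k$, $k\ge2$, satisfies the equation in 1 with
$$f_k=(z-\zeta)\big(P_{k-1}-P_k+z\mathbf 1_{k=2}\big)-\dot\zeta\,\partial_zP_k/a_k-Rk^{r-\alpha}P_k.$$
The claims in 2 follow from (8), (1) and Lemma 9. ∎

## 4 Justification of the limit dynamics

### 4.1 Passage to the limit $\varepsilon\to0$

The number and mass of the large clusters are measured by
$$\mathcal M(n):=\frac1{I_0\tau}\sum_{k\ge K}(1+y_k)n_k.$$

**Definition 11** (well-prepared states). *The set $\Sigma$ consists of all states with*
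$$0\le p\le\bar p[V],\qquad u=-L,\qquad E\le\omega,\qquad Z_0\le\omega,\qquad\mathcal M\le\ell^{-2}.$$

The condition $u=-L$ is affine and fixes $\zeta$. Hence $\Sigma$ is convex, and it is compact for the norm $\sum k|n_k|$. By (7), $du/ds\in[\frac12,2]$ at each state in $\Sigma$.

**Proposition 12** (convergence to the limit model). *Let $\varepsilon\to0$ along a sequence, let $\eta$ converge to a small positive number, and take initial data in $\Sigma$. Along a subsequence, $(u_\varepsilon,\varphi_\varepsilon)$ converges on $[0,T+1]$ to a solution as in Lemma 5. The convergence of $u_\varepsilon$ is in $C^1$, and that of $\varphi_\varepsilon$ is weak$\star$, uniformly in $s$. On this interval the solutions are controlled and $Z_0=\mathrm{neg}$.*

*Proof.* By (4) we may assume that $\varphi_\varepsilon(0,\cdot)$ converges weakly$\star$. The limit satisfies the hypotheses of Lemma 5. Let $(u,\varphi)$ be the corresponding solution, and note that $u\le V-1$ on $[0,T+1]$.

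Let $s_\varepsilon\le T+1$ be the largest time up to which $z\le\bar z$ and $u_\varepsilon\ge\min_{[0,T+1]}u-1$. By Lemmas 7 and 9, the solution is controlled on $[0,s_\varepsilon]$. Lemmas 10 and 6 then give $Z_0=\mathrm{neg}$ and $J_{K-1}/I_0=e^{u_\varepsilon}+o(1)$.

For $W\in C_c^2([0,\infty))$, summation by parts and (3) yield
$$\frac d{ds}\,\frac1{I_0\tau}\sum_{k\ge K}W(\theta_k)n_k=W(0)e^{u_\varepsilon}+\int\big(W'-\eta y^rW\big)\varphi_\varepsilon\,d\theta+o(1).$$
The differentiated quantity equals $\int W\varphi_\varepsilon\,d\theta+o(1)$. Together with (4) and (7), this gives compactness in the stated sense, and every limit is a bounded weak solution of the limit model.

By uniqueness, the limit is $(u,\varphi)$. Neither constraint in the definition of $s_\varepsilon$ is then attained for small $\varepsilon$, so $s_\varepsilon=T+1$. ∎

### 4.2 The return map

**Proposition 13** (invariance of $\Sigma$). *Let $\eta$ be small and $\varepsilon$ small enough. For $n(0)\in\Sigma$, let $T_\varepsilon$ be the first rescaled time after $s_0$ with $u=-L$. Then $u(s_0)<-L$, $\ c\ell\le T_\varepsilon\le C\ell$, and*
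$$\Pi(n(0)):=n(\tau T_\varepsilon)\in\Sigma.$$
*On $[0,T_\varepsilon]$ the solution is controlled, $Z_0=\mathrm{neg}$, and*
$$e^{u(s)}\le C\big(e^{-|s-L|}+e^{-L}\big).\tag9$$
*The map $\Pi$ is continuous.*

*Proof.* It suffices to verify the claims along every sequence from Proposition 12. The limit inherits the bound $\varphi\le C\min\{1,(\ell/y)^m\}$ from (4). We use it for $\theta\ge T-s_0\ge c\ell$, and we use Lemma 5 for smaller $\theta$. This gives
$$\int(1+y)\varphi(T,\theta)\,d\theta\le C\ell^{2-m}+C\ell^{(2-\alpha-\alpha m)/(1-\alpha)}\le C\ell^{-3}\le\tfrac12\ell^{-2}.$$
In particular $u'(T)>0$. Hence $T_\varepsilon\to T$, and $\mathcal M\le\ell^{-2}$ at the return time. Estimate (9) follows from Lemma 5.

Lemma 9 gives $E\le2\omega^7$ for $s\ge1$. Lemma 10 then gives $Z_0\le\omega$ for $s\ge2$. So the solution returns to $\Sigma$. The crossing is transversal, which makes $T_\varepsilon$ and $\Pi$ continuous. ∎

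**Lemma 14** (undersaturated data reach $\Sigma$). *For $\eta$ and $\varepsilon$ as above, every solution with $0\le n_k(0)\le Q_k$ meets $\Sigma$.*

*Proof.* *Initial phase.* Suppose that at some time $z\in(1,\bar z]$ equals its running maximum. Comparison with $P(z)$ gives $p_k\le\pi_k(z)$ for all $k$. We have
$$\dot z=S-2z^2+(2\beta_2-z)p_2+\sum_{k\ge3}(\beta_k-z)p_k.$$
Let $k_c$ be the last index with $\beta_k\ge z$. The right side increases if we replace $p_k$ by $\pi_k(z)$ for $k\le k_c$ and by $0$ for $k>k_c$. It then equals $S-z\pi_{k_c}(z)\le S$.

Thus $z\le1+\varepsilon/2$ up to time $t_1:=\varepsilon/(2S)\ge\tau$. Comparison with $P(1+\varepsilon/2)$ shows that $u<-L-1$ on $[0,t_1]$. Lemma 9 gives $E(t_1)\le2\omega^7$.

*Filling phase.* As long as $z\le z[1-L]$, we have both $p\le\bar p[1-L]$ and $p\le\bar p[V]$. After $t_1$, Lemma 9 gives $z-\zeta=\mathrm{neg}$. So these bounds persist until $u$ reaches $-L$.

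By (4), $\mathcal M\le Ce^{-L}\ell^2\le\ell^{-2}$ during this phase, and (5) gives $\dot\mu\ge S/2$. Hence $u$ does reach $-L$. By (7), it spends a time of at least $\tau/2$ in $[-L-1,-L]$ beforehand. Lemma 10 therefore gives $Z_0\le\omega$ on arrival. ∎

## 5 Stability of the cycle

Fix a solution starting in $\Sigma$ and consider one cycle $0\le s\le T_\varepsilon$. A *variation* is a solution $d$ of the linearized equations
$$\dot d_1=-j_1-\sum_{k\ge1}j_k,\qquad\dot d_k=j_{k-1}-j_k-Rk^rd_k,\qquad j_k:=za_kd_k+d_1p_k-b_{k+1}d_{k+1},$$
for which $\sum k^{2r+2}|d_k|$ is bounded. Derivatives with respect to the initial data are variations, and so is $\dot n$.

Let $\hat\zeta:=\mu(d)/\rho'(\zeta)$ and $\hat u:=\hat\zeta/(\delta\zeta)$ be the induced variations of $\zeta$ and $u$, and let $e_k:=Q_k\zeta^k$. We use the seminorms $U:=|\hat u|$ and $F:=Y+Z$, where
$$Y^2:=\sum_{k\le M}\frac{(d_k-\hat\zeta\,\partial_\zeta e_k)^2}{e_k},\qquad Z:=\big\|(d_k-\hat\zeta\,\partial_zP_k(\zeta)/a_k)_k\big\|_b.$$
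For the large clusters we use the weak norm
$$N:=\sup_W\frac1{I_0\tau}\Big|\sum_{k\ge K}W_kd_k\Big|.$$
The supremum is over all *admissible* weights, meaning those with
$$|W_k|\le(1+\theta_k)^\nu,\qquad|h_k|\le(1+\theta_k)^\nu(1+\theta_k^{\varkappa-1}),\qquad h_k:=\frac{W_{k+1}-W_k}{\theta_{k+1}-\theta_k}.$$
The weights $1$, $y_k^r$ and $(z-\beta_k)y_k^\alpha/\varepsilon$ are admissible up to a constant factor.

### 5.1 Small and critical clusters

**Lemma 15** (fast part of a variation). *Every variation satisfies $|d_1|\le C\delta U+CY$ and*
$$\Big|\frac{d\hat u}{ds}\Big|\le CN+o(1)U+\mathrm{pol}\cdot F,\qquad\frac{|j_{K-1}|}{I_0}\le(e^u+o(1))U+\mathrm{pol}\cdot F,\tag{10}$$
$$F(t)\le\mathrm{pol}\cdot F(0)e^{-\delta^6t/2}+\mathrm{neg}\cdot\sup_{[0,t]}(U+N).\tag{11}$$

*Proof.* Write $B:=U+N+F$, and evaluate $\pi_k$ and $P_k$ at $\zeta$.

*Pointwise bounds.* The bound on $d_1$ is immediate. By (8),
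$$|d_k|+|j_k|\le\mathrm{pol}\cdot P_k\,(U+F)\qquad\text{for }k\le K.\tag{12}$$
Differentiating (1) gives $I'=\zeta\partial_zP_{K-1}+P_{K-1}-\beta_K\partial_zP_K$. Hence
$$j_{K-1}=I'(\zeta)\hat\zeta+I_0\,O(\mathrm{pol}\cdot F+\mathrm{neg}\cdot U),$$
and Lemma 6(2) yields the second estimate in (10).

Next we linearize the first identity in (5), and write
$$\sum_{k\ge K}j_k=d_1\sum_{k\ge K}p_k+b_Kd_K+\sum_{k\ge K}(z-\beta_k)a_kd_k.$$
After division by $S$, the three terms are bounded by $C_\eta|d_1|/\varepsilon$, $\ \mathrm{neg}\cdot B$ and $CN$. The removal term contributes $\mathrm{neg}\cdot B$. Since $\delta=o(\varepsilon)$ and $\frac d{ds}\ln(\zeta\rho'(\zeta))=o(1)$, the first estimate in (10) follows. In particular $|d\hat u/dt|\le\mathrm{neg}\cdot B$.

*Estimate for $Y$.* Define $x_k$ by $d_k=e_k(x_k+k\hat\zeta/\zeta)$, so that $Y^2=\sum_{k\le M}e_kx_k^2$. Put $\xi_k:=x_1+x_k-x_{k+1}$. For $k<M$,
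$$j_k=\zeta\pi_k\xi_k+(z-\zeta)a_kd_k+d_1(p_k-\pi_k),$$
and summation by parts gives
$$\sum_{k\le M}x_k\dot d_k=-\sum_{k<M}\xi_kj_k-x_1\sum_{k\ge M}j_k-x_Mj_M-R\sum_{k=2}^Mk^rx_kd_k.$$
The error terms are estimated as follows.

- Since $p_k\le C_\eta\pi_k$, we have $\sum_{k\le M}(p_k-\pi_k)^2/\pi_k\le\mathrm{pol}\cdot E=\mathrm{neg}$.
- By (12) and the previous step, $|\sum_{k\ge M}j_k|\le\mathrm{neg}\cdot B$.
- Again by (12), $|x_Mj_M|\le\mathrm{pol}\cdot\sqrt{\pi_M}\,YB$.
- The removal term and the time derivatives of $e_k$ and $\hat\zeta$ contribute $\mathrm{neg}\cdot YB$.

Altogether,
$$\tfrac12\tfrac d{dt}Y^2\le-\sum_{k<M}\pi_k\xi_k^2+\mathrm{neg}\cdot YB.$$
Apply (6) to $f_k=\sqrt{\pi_k}(x_k-kx_1)$, and decompose $x$ orthogonally in $\ell^2(e)$ along the vector $(k)_k$. This gives
$$Y^2\le C\varepsilon^{-2}\sum_{k<M}\pi_k\xi_k^2+\Big(\sum_{k\le M}ke_kx_k\Big)^2.$$
The last sum is at most $CY$ in modulus. It also equals $-\sum_{k>M}\min\{k,K\}d_k$, which is at most $\mathrm{neg}\cdot B$ in modulus. Hence
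$$\dot Y\le-\delta^6Y+\mathrm{neg}\cdot B.$$

*Estimate for $Z$.* Write $\nabla g_k:=g_{k-1}-g_k$. Differentiating $\mathcal L_zP(z)=0$ gives $\mathcal L_\zeta\partial_zP=-\nabla P$. So the sequence in the definition of $Z$ satisfies the equation in Lemma 10(1) with
$$f_k=(d_1-\hat\zeta)\big(\nabla p_k+z\mathbf 1_{k=2}\big)+\hat\zeta\,\nabla(p-P)_k+\hat\zeta(z-\zeta)\nabla\partial_zP_k-\frac1{a_k}\Big(\frac d{dt}+Rk^r\Big)\big(\hat\zeta\,\partial_zP_k\big).$$
We have $|d_1-\hat\zeta|\le CY$. We also have $\|\nabla(p-P)\|_b=\mathrm{neg}$: use $Z_0=\mathrm{neg}$ for $k\le K^2$, and the factor $e^{-k/K}$ for larger $k$. Therefore
$$\dot Z\le-\delta^6Z+A\,Y+\mathrm{neg}\cdot B$$
for some $A=\mathrm{pol}$ with $A\ge1$. Gronwall's lemma for $Y+\delta^6Z/(4A)$ gives (11). ∎

### 5.2 Large clusters

Let $\Lambda:=\ell^{1-\alpha}/(1-\alpha)$, so that $y(\Lambda)=\ell$.

**Lemma 16** (loss of memory). *Put $H(\sigma):=C(1+\sigma)^\nu e^{-\sigma/(4\Lambda)}$, with $C$ large and independent of $\eta$. In rescaled time,*
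$$N(s)\le H(s)N(0)+\int_0^sH(s-s')\big[(e^{u}+o(1))U+\mathrm{pol}\cdot F\big](s')\,ds'.$$

*Proof.* *Adjoint problem.* Let $W(0)$ be admissible. For $k\ge K$ and $0\le\sigma\le s$ we solve
$$\partial_\sigma W_k=\tau\big[za_k(W_{k+1}-W_k)-b_k(W_k-W_{k-1})\big]-\eta y_k^rW_k,\qquad W_{K-1}:=W_K,$$
with $z$ evaluated at the rescaled time $s-\sigma$. Set $\tilde\beta_k:=b_k/a_{k-1}$. The difference quotients satisfy $h_{K-1}=0$ and
$$\partial_\sigma h_k=\tau a_k\big[z(h_{k+1}-h_k)-\tilde\beta_k(h_k-h_{k-1})+(\tilde\beta_k-\tilde\beta_{k+1})h_k\big]-\eta y_{k+1}^rh_k-\eta\frac{y_{k+1}^r-y_k^r}{\theta_{k+1}-\theta_k}W_k.$$
Both systems obey the maximum principle. To construct the solution, we impose $h_{K'}=0$ at a large index $K'$ and let $K'\to\infty$. The bounds below are uniform in $K'$.

*Bound for $W$.* Define
$$\Omega(\sigma,\theta):=\big(3\sigma+\sqrt{1+\theta^2}\big)^\nu\exp\Big(2e^{1-\theta/\Lambda}-\frac\sigma{4\Lambda}\Big).$$
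We have $\eta y^r\ge1/\Lambda$ for $\theta\ge\Lambda$, and $e^{1-\theta/\Lambda}\ge1$ for $\theta\le\Lambda$. For every speed $c\in[\frac12,2]$ it follows that
$$(\partial_\sigma-c\,\partial_\theta+\eta y^r)\Omega\ge\Big(\frac1{4\Lambda}+\frac{\eta y^r}2\Big)\Omega.\tag{13}$$
Since $|\partial_\theta^2\Omega|\le C\Omega$, the errors in (3) are $o(1)\Omega$ and are absorbed by the right side. The boundary terms have the favourable sign, because $\Omega$ decreases in $\theta$ near $0$ and increases for large $\theta$. Hence $|W_k|\le C\Omega(\sigma,\theta_k)$.

*Bound for $h$.* Let $\Omega_1:=(1+\theta^{\varkappa-1})\Omega$. By (13),
$$(\partial_\sigma-c\,\partial_\theta+\eta y^r)\Omega_1\ge\Big(\frac1{4\Lambda}+\frac{\eta y^r}2\Big)\Omega_1+\frac{1-\varkappa}2\,\theta^{\varkappa-2}\Omega.$$
We have $\tau a_k|\tilde\beta_k-\tilde\beta_{k+1}|=o(1)/\theta_k$. So this term and the errors in (3) contribute at most $o(1)(\Omega_1+\theta^{\varkappa-2}\Omega)$, which is absorbed. The source term is bounded by
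$$C\eta y^r\Omega/\theta\le C(\eta y^r+\theta^{\varkappa-2})\Omega.$$
Hence $|h_k|\le C\Omega_1(\sigma,\theta_k)$, with $C$ independent of $\eta$. In other words, $W(\sigma)/H(\sigma)$ is admissible.

*Duality.* The linearized and adjoint equations give
$$\sum_{k\ge K}W_k(0)d_k(\tau s)=\sum_{k\ge K}W_k(s)d_k(0)+\tau\int_0^s\Big[W_Kj_{K-1}+d_1\sum_{k\ge K}(W_{k+1}-W_k)p_k\Big]ds',$$
where $W$ is evaluated at $s-s'$ inside the integral. By (4), the last sum is at most $C_\eta H(s-s')I_0/\varepsilon$ in modulus. The claim follows from Lemma 15 and $\delta=o(\varepsilon)$. ∎

### 5.3 Contraction and convergence to the periodic orbit

We set
$$\|d\|_\perp:=N+\tau^{-1/2}F,\qquad\|d\|:=U+\|d\|_\perp.$$

**Lemma 17** (variations after one cycle). *Let $\eta$ be small and $\varepsilon$ small enough. At the return time, every variation satisfies*
$$U\le C\ell^{\nu+2}\|d(0)\|,\qquad\|d\|_\perp\le\ell^{-\nu-3}\|d(0)\|.$$

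*Proof.* Normalize $\|d(0)\|=1$, and let $B_*$ be the supremum of $U+N$ over the cycle. By (11),
$$\int_0^{T_\varepsilon}\mathrm{pol}\cdot F\,ds\le\mathrm{neg}\cdot(1+B_*).$$
Then (10) and Lemma 16 give
$$U(s)\le1+C\int_0^sN\,ds'+o(1)(1+B_*),$$
$$N(s)\le H(s)+\int_0^sH(s-s')e^{u}U\,ds'+o(1)(1+B_*).$$
Gronwall's lemma shows that $B_*\le C_\eta$, so the error terms are $o(1)$. Inserting the second inequality into the first, we get
$$U(s)\le C(1+s)^{\nu+1}+C\int_0^s(1+s-s')^{\nu+1}e^{u(s')}U(s')\,ds'.$$

Put $\langle s\rangle:=1+|s-L|$. Then $1+s-s'\le\langle s\rangle\langle s'\rangle$ and $1+s\le(1+L)\langle s\rangle$. By (9),
$$\int_0^{T_\varepsilon}\langle s\rangle^{2\nu+2}e^u\,ds\le C+C\ell^{2\nu+3-m}\le C.$$
Gronwall's lemma for $U/\langle s\rangle^{\nu+1}$ now yields
$$U(s)\le C(1+L)^{\nu+1}\langle s\rangle^{\nu+1}\le C\ell^{\nu+2}.$$

To estimate $N(T_\varepsilon)$, split the integral at $s_0$. For $s'\le s_0$ we have $H(T_\varepsilon-s')\le C\ell^\nu e^{-c\ell^\alpha}$. For $s'\ge s_0$ we have $e^u\le C\ell^{-m}$. Hence
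$$N(T_\varepsilon)\le C\ell^{2\nu+3}\big(e^{-c\ell^\alpha}+\ell^{-m}\big)+o(1).$$
Finally, $F=o(1)$ at the return time by (11), and $m\ge3\nu+7$. ∎

**Theorem 18** (attracting periodic solution). *Let Assumptions 1 and 2 hold. There is $\eta_0>0$ such that the following is true for $\eta\in(0,\eta_0)$ and all $\varepsilon$ below a bound that is locally uniform in $\eta$.*

1. *Exactly one periodic orbit of (BD$_1$)+(BD$_2$) meets $\Sigma$, and it is non-constant. Denote by $n^{\rm per}$ the corresponding solution with $n^{\rm per}(0)=\Pi(n^{\rm per}(0))\in\Sigma$, and by $t_{\rm per}$ its minimal period.*
2. *For each solution with $n(0)\in\Sigma$ or $0\le n_k(0)\le Q_k$, there are $t_\infty$ and $c',C'>0$ such that for all large $t$*
$$\sum_kk\,\big|n_k(t+t_\infty)-n^{\rm per}_k(t)\big|\le C'e^{-c't}.$$
3. *For every $\sigma_1>0$,*
$$\lim_{\eta\to0}\limsup_{\varepsilon\to0}\bigg(\Big|\frac{t_{\rm per}}{\tau\ell}-T_*\Big|+\sup_{|\sigma|\le\sigma_1}\Big|k_*\ln\frac{n_1^{\rm per}(\tau(L+\sigma))}{1+\varepsilon}-w_*(\sigma)\Big|\bigg)=0.$$

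*Proof.* We fix $\eta$ and $\varepsilon$ and allow constants $C'$ to depend on them. The set $\Sigma$ is not empty, by Lemma 14. On $\Sigma$ the value of $\zeta$ is fixed, so $\|\cdot\|_\perp$ is one fixed seminorm.

*The variation along the flow.* Let $t_i$ be the successive return times of a solution starting in $\Sigma$, and let $\kappa_i:=\|\tau\dot n(t_i)\|_\perp$. The variation $\tau\dot n$ has $\hat u=du/ds$, which lies in $[\frac12,2]$ at each $t_i$. Lemma 17 gives
$$\kappa_{i+1}\le\ell^{-\nu-3}(2+\kappa_i).$$
Since $\kappa_0\le C'$, all $\kappa_i$ are bounded. Moreover $\kappa_i\le3\ell^{-\nu-3}$ for $i\ge i_0$, where $i_0$ does not depend on the solution.

*Contraction.* Let the initial data move along a segment in $\Sigma$. By Lemma 3 and transversality, the points $n(t_i)$ are differentiable along the segment. Their derivatives $d^i$ satisfy $\mu(d^i)=0$. Let $d$ be the variation with $d(t_i)=d^i$. Then
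$$d^{i+1}=d(t_{i+1})-\frac{\hat u(t_{i+1})}{(du/ds)(t_{i+1})}\,\tau\dot n(t_{i+1}).$$
By Lemma 17,
$$\|d^{i+1}\|_\perp\le\big(\ell^{-\nu-3}+C\ell^{\nu+2}\kappa_{i+1}\big)\|d^i\|_\perp.$$
The factor is always bounded, and it is at most $C/\ell\le\frac12$ for $i\ge i_0$. Hence $\Pi^i(\Sigma)$ has diameter at most $C'2^{-i}$ with respect to $\|\cdot\|_\perp$.

A difference $d$ of two states in $\Sigma$ satisfies $|d_k|\le C'k\|d\|_\perp$ and $\sum k^2|d_k|\le C'$. Therefore $\sum k|d_k|\le C'\|d\|_\perp^{1/4}$. So the nested compact sets $\Pi^i(\Sigma)$ shrink exponentially to a single point in the mass norm. This point is fixed by $\Pi$ and generates $n^{\rm per}$.

*Conclusion.* By Proposition 12 and Lemma 5, we have $u\ge-C$ at $s=L$, while $u\le-L+C$ on $[s_0,T_\varepsilon]$. Hence $n^{\rm per}$ is non-constant and its minimal period is $\tau T_\varepsilon$.

Lipschitz dependence on the data and transversality show that $t_{i+1}-t_i\to t_{\rm per}$ exponentially. Therefore $t_i-it_{\rm per}$ converges exponentially to some $t_\infty$. Since $\dot n$ is bounded in the mass norm, statement 2 follows for data in $\Sigma$. This also gives the uniqueness in 1. Lemma 14 extends 2 to undersaturated data. Statement 3 follows from Proposition 12 and Lemma 5. ∎

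*Proof of the main result.* In Assumption 2, $S$ depends continuously on $\varepsilon$ and tends to $0$ with it, so every small $S$ is attained. By Lemma 6(2),
$$k_*\asymp|\ln S|^{1/(1-\gamma)},\qquad\varepsilon^{-1}\asymp|\ln S|^{\gamma/(1-\gamma)}.$$
Consequently
$$\frac1{\tau X^r}=\Big(\frac S{\chi\delta}\Big)^{\lambda/(1-\alpha)}\varepsilon^{-r/(1-\alpha)}\asymp R_0(S).$$
Thus $\eta\asymp R/R_0(S)$, and Theorem 18 applies if $c_0$ is small. ∎

## A Solutions to the cluster equations

*Proof of Lemma 3.* *Existence.* Truncate the system by setting $J_k=0$ for $k\ge k_0$. The resulting ODE preserves nonnegativity, and its mass is at most the initial mass plus $St$. For $i\ge1$,
$$\frac d{dt}\sum k^in_k\le S+Cz\sum k^in_k.$$
These bounds are uniform in $k_0$, so the Arzelà–Ascoli theorem gives a global solution. Since $S>0$, we have $z>0$ for $t>0$, and then $n_k>0$ by induction.

*Dependence on the data.* The difference $x$ of two solutions $n,\tilde n$ satisfies
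$$\dot x_k=(\mathcal L_z(ax))_k-Rk^rx_k+x_1(\tilde p_{k-1}-\tilde p_k)\quad(k\ge2),\qquad|\dot x_1|\le C\sum k^\alpha|x_k|.$$
Multiply by $k^i\operatorname{sgn}x_k$ and sum by parts. The removal term has the favourable sign, and we obtain
$$\frac d{dt}\sum k^i|x_k|\le C\sum k^i|x_k|\qquad\text{for }1\le i\le m-3,$$
with $C$ depending on the moment of order $i+1$. This gives uniqueness and Lipschitz dependence.

The same estimate applies to the linearized equations. It also applies to the linearization error, whose source is quadratic in $x$ in the norm of order $i+1$. Since $2r+2\le m-4$, differentiability follows.

*Comparison.* We have $\mathcal L_z\bar p-\mathcal L_{\bar p_1}\bar p=(z-\bar p_1)\nabla\bar p\le0$. So $\bar p/a$ is a supersolution whenever $z\le\bar p_1$, and
$$\frac d{dt}\sum_{k\ge2}(n_k-\bar p_k/a_k)_+\le0.$$
∎

## B Solutions to the limit model

*Proof of Lemma 5.* *Integral equation.* Along characteristics,
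$$\varphi(s,\theta)=\begin{cases}e^{u(s-\theta)}G(\theta),&\theta<s,\\ \varphi(0,\theta-s)\,G(\theta)/G(\theta-s),&\theta>s.\end{cases}$$
This formula also characterizes bounded weak solutions. The model is therefore equivalent to
$$u(s)=s-L-b(s)-\int_0^s\mathcal K(s-s')e^{u(s')}ds',\qquad\mathcal K(\sigma):=\int_0^{y(\sigma)}e^{-(y'/\ell)^\lambda/\lambda}dy',\tag{14}$$
where $b$ is the mass absorbed by the initial clusters.

A cluster of initial size $y_0$ absorbs in total
$$\int_{y_0}^\infty\exp\Big(\frac{y_0^\lambda-y'^\lambda}{\lambda\ell^\lambda}\Big)dy'\le C(\ell+y_0),$$
as one sees by splitting the integral at $2\max\{y_0,\ell\}$. Hence $0\le b\le C/\ell\le1$. Moreover,
$$c\min\{y(\sigma),\ell\}\le\mathcal K(\sigma)\le y(\sigma),\qquad\mathcal K(\infty)=\lambda^{1/\lambda}\Gamma(1+1/\lambda)\,\ell.$$
Since $u(s)\le s-L$, the Volterra equation (14) has a unique global solution.

*The burst.* For $s\in[L-1,L]$, (14) gives
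$$u(s)\ge-2-\int_0^\infty y(\sigma)e^{-\sigma}d\sigma=-C.$$
For $\sigma\ge0$ it follows that
$$u(L+\sigma)\le\sigma-c\,\mathcal K(\sigma)\le\sigma-c_2\min\{\sigma^{1/(1-\alpha)},\ell\}$$
with some $c_2>0$. Because $\alpha>0$, there is $V\ge1$ such that
$$u(s)\le V-1-|s-L|\qquad\text{for }0\le s\le L+c_2\ell/2.$$
This proves $u(s_0)\le-L-1$, the lower bound for $T$, and the stated bounds on $u$ and $\varphi$.

*Recovery.* For $s_0\le s<T$, (14) gives
$$0\ge u(s)+L\ge s-1-C\ell\,(1+se^{-L}).$$
Hence $T\le C\ell$.

*Asymptotics.* On any half-line $\sigma\le\sigma_1$, the function $y(\sigma_1-\sigma)e^\sigma$ is integrable. Picard iteration and Gronwall's lemma with this weight show that the equation for $w_*$ has a unique solution with $w_*(\sigma)\le\sigma$.

As $\eta\to0$ we have $L\to\infty$, $b\to0$ and $\mathcal K\to y$ locally uniformly. The same Gronwall estimate gives $u(L+\cdot)\to w_*$ locally uniformly. Dominated convergence and $Te^{-L}\to0$ then give $\int_0^Te^u\,ds\to\int e^{w_*}d\sigma$.

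Finally, (14) at $s=T$ reads
$$T=b(T)+\int_0^T\mathcal K(T-s')e^{u(s')}ds'.$$
For $s'\le s_0$ we have $\mathcal K(T-s')/\mathcal K(\infty)\to1$, because $y(c\ell)/\ell\to\infty$. The range $s'>s_0$ contributes at most $C\ell^2e^{-L}$. Hence $T/\ell\to T_*$. ∎
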